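\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\prob{\mathbb{P}}
\def\hau{\mathcal{H}}
\def\leb{\mathcal{L}}
\def\Hdim{\operatorname{dim_{H}}}
\def\as{\mbox{a.s.}}
\def\ind{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Mcal{\mathcal{M}}
\def\Pcal{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Random approximation on the Cantor set]{Random approximation on the\\ middle-third Cantor set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bugeaud and Durand conjectured a formula for the Hausdorff dimension of the set of points of the middle-third Cantor set with irrationality exponent at least $\mu$. They proved it for a random model of the rationals, by means of general theorems on the intersection of a random limsup set with a compact set. We give a short proof of the formula for their model and of these general theorems. It needs no fractal percolation, martingale or second moment estimate, and it quotes no mass transference principle. The main point is that a jump function has derivative zero almost everywhere. The argument also yields the sharp divergence criterion that Bugeaud and Durand left open.
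\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%

In 1984, Mahler~\cite{Mahler} asked how well the irrational points of the middle-third Cantor set $K$ can be approximated by rationals. Write $\kappa=\log 2/\log 3$ for the dimension of $K$. Bugeaud and Durand~\cite{BD} predicted that, for $\mu\geq 2$, the points of $K$ with irrationality exponent at least $\mu$ form a set of Hausdorff dimension
\begin{equation}\label{eq:D}
D(\mu)=\max\left\{\frac{2}{\mu}+\kappa-1,\frac{\kappa}{\mu}\right\}.
\end{equation}
He and Liao~\cite{HL} have recently confirmed this for $\mu$ close to two. The chief evidence offered in~\cite{BD} is Theorem~3 therein: the formula holds for all $\mu\geq 2$ when the rationals are replaced by suitable random points. It rests on three general results, Theorems~5, 6 and~7 of~\cite{BD}, which describe the intersection of a compact subset $G$ of the circle $\T=\R/\Z$ with the set
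\begin{equation}\label{eq:E}
\Ecal=\{\xi\in\T \:|\: d(\xi,X_{n})<r_{n} \text{ for infinitely many } n\geq 1\}.
\end{equation}
Here, the radii $r_{n}\in(0,1]$ are given and the random points $X_{n}$ are uniformly distributed. We shall prove all four theorems, under their original hypotheses.

The difficulty lies in the lower bounds. In~\cite{BD}, one first shows that $\Ecal$ meets every large enough compact set. This is turned into a bound on Hausdorff measures by a codimension argument in the manner of Khoshnevisan, Peres and Xiao~\cite{KPX}. That step requires an inhomogeneous fractal percolation, upper and lower bounds on its hitting probabilities (the latter through an $L^{2}$ martingale), and the extraction of compact subsets of positive Hausdorff measure. The application to $K$ also calls upon Shepp's covering theorem~\cite{Shepp} and the mass transference principle of Beresnevich and Velani~\cite{BV}. The codimension argument likewise underlies the related dimension results of Li, Shieh and Xiao~\cite{LSX}, of J\"arvenp\"a\"a {\em et al.}~\cite{JJKLSX}, and of Hauke, Shubin, Stefanescu and Zafeiropoulos~\cite{HSSZ}.

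We argue directly on coverings instead. Suppose that $\Ecal\cap G$ is covered by small open arcs $U_{i}$ with $\sum_{i}h(|U_{i}|)$ bounded, and put a mass $h(|U_{i}|)$ at each endpoint of $U_{i}$. This measure is finite and atomic, so its derivative with respect to a Frostman measure on $G$ vanishes almost everywhere. A single inequality then shows that many of the random arcs are not exhausted by the $U_{i}$, and Baire's theorem gives a point of $\Ecal\cap G$ that the covering has missed. The only probabilistic tool is the Borel--Cantelli lemma. One proposition, proved in this way, gives Theorems~6 and~7 of~\cite{BD} and both terms in~(\ref{eq:D}).

Several ingredients are borrowed. Enlarging random arcs until they cover almost every point, and then shrinking them back, is a familiar scheme, see~\cite{Durand,EB}. The shrinking step, Lemma~\ref{lem:transfer} below, is a variant of the principle of~\cite{BV}. Simpler proofs of that principle are due to Hussain and Simmons~\cite{HS}, Eriksson-Bique~\cite{EB} and He~\cite{He}, and we follow them in not constructing a measure on the limsup set. The versions in~\cite{BV,He} assume Ahlfors regularity, and that in~\cite{EB} assumes doubling gauges and a lower content bound in every ball; none of this is available in the general setting of~\cite{BD}. The use of Frostman's lemma, of Baire's theorem and of a grid of mesh about $r_{n}$ comes from~\cite{BD,KPX}, and our upper bounds and covering estimate are the usual ones. What we have not seen elsewhere is the measure on the endpoints, together with the averaging argument of Section~\ref{subsec:proofprp} that removes all regularity assumptions.

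The general results are stated in Section~\ref{sec:gene} and applied to the Cantor set in Section~\ref{sec:cantor}. After a few remarks in Section~\ref{sec:rem}, they are proved in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation by random points: general results}\label{sec:gene}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations and recalls}\label{subsec:notations}

The circle carries its quotient distance $d$ and the Lebesgue measure $\leb$, and $|U|$ is the diameter of a set $U$. As in~\cite{BD}, a {\em gauge function} is a nondecreasing right-continuous function $g$ on $[0,\infty)$ with $g(0)=0$ and $g(r)>0$ for $r>0$. It is {\em doubling} if $g(2r)/g(r)$ is bounded. The Hausdorff measure $\hau^{g}(E)$ is the limit as $\delta\to 0$ of the infimum $\hau^{g}_{\delta}(E)$ of $\sum_{i}g(|U_{i}|)$ over finite or countable coverings of $E$ by sets of diameter less than $\delta$. The packing premeasure $P^{g}(E)$ is the limit of the supremum $P^{g}_{\delta}(E)$ of the same sums over families of disjoint closed balls centered in $E$ with diameter less than $\delta$. When $g(r)=r^{s}$, we write $\hau^{s}$ and $P^{s}$. It will be convenient to admit also the constant function $h\equiv 1$, for which $\hau^{h}$ is the counting measure. A property holds {\em almost surely} (a.s.) if it holds on an event of probability one.

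Besides Baire's theorem and the Borel--Cantelli lemmas, the proofs of the general results use two textbook facts.

\smallskip
\noindent{\em Frostman's lemma}~\cite[Lemma~3.1.1]{BP}. If $G\subseteq\T$ is compact, $g$ is a gauge function and $\hau^{g}(G)>0$, there are a Borel probability measure $\chi$ carried by $G$ and a constant $c$ such that $\chi(U)\leq c\,g(|U|)$ for every arc $U$. In particular, $\chi$ has no atoms. (The usual dyadic proof needs neither continuity nor doubling of $g$, since a nondegenerate arc lies in the interior of a union of three dyadic arcs no longer than itself.)

\smallskip
\noindent{\em Lebesgue's differentiation theorem}~\cite[Theorem~3.22]{Folland}. If $\nu$ is a finite Borel measure on $\T$ and $A$ is a Borel set with $\nu(A)=0$, then for $\leb$-almost every $x\in A$, the ratio $\nu(J)/\leb(J)$ tends to zero as the arc $J\ni x$ shrinks to $x$.

\subsection{Intersection with a compact set: the upper bound}

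In the rest of this section, $G$ is a nonempty compact subset of $\T$, the points $X_{n}$ have law $\leb$, and $\Ecal$ is given by~(\ref{eq:E}). The first result holds whatever the joint law of the $X_{n}$. It is Theorem~5 of~\cite{BD}; for $h\equiv 1$, its conclusion is that $\Ecal\cap G$ is empty.

\begin{thm}\label{thm:upper}
Let $g$ be a gauge function with $P^{g}(G)<\infty$, and let $h$ be a doubling gauge function or the constant one. Then,
\[
\sum_{n=1}^{\infty}\frac{h(r_{n})r_{n}}{g(r_{n})}<\infty
\qquad\Longrightarrow\qquad \as\quad \hau^{h}(\Ecal\cap G)=0.
\]
\end{thm}

\subsection{Intersection with a compact set: the lower bounds}

Given positive integers $N_{n}$, we call {\em cells} the arcs
\[
I_{n,k}=[k/N_{n},(k+1)/N_{n}),\qquad 0\leq k<N_{n}.
\]
All our lower bounds on Hausdorff measures come from the next statement.

\begin{prp}\label{prp:cells}
Let $\ph$ be a gauge function, let $h$ be a gauge function or the constant one, and assume that $\hau^{\ph h}(G)>0$. Suppose that $N_{n}\to\infty$, and let $k_{n}\in\{0,\ldots,N_{n}-1\}$ be independent random integers. Let $\pi_{n}\geq 0$ be such that $\prob(k_{n}=k)\geq\pi_{n}$ whenever the interior of $I_{n,k}$ meets $G$. Then,
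\[
\sum_{n=1}^{\infty}\frac{\pi_{n}}{\ph(1/N_{n})}=\infty
\qquad\Longrightarrow\qquad \as\quad \hau^{h}\Bigl(G\cap\limsup_{n\to\infty}I_{n,k_{n}}\Bigr)=\infty.
\]
\end{prp}

Now take $N_{n}=\lceil 1/r_{n}\rceil$. The weak dependence condition of~\cite[Section~3.2]{BD} asks for a finite constant $\Theta$ such that, for all $v\geq 1$ and all indices $\ell_{1},\ldots,\ell_{v}$,
\begin{equation}\label{eq:weak}
\prob(X_{1}\in I_{1,\ell_{1}},\ldots,X_{v}\in I_{v,\ell_{v}})\leq\frac{\Theta}{N_{1}\cdots N_{v}}.
\end{equation}
Independent points satisfy it with $\Theta=1$.

\begin{thm}\label{thm:lower}
Assume~(\ref{eq:weak}). Let $\ph$ be a gauge function and let $h$ be a gauge function or the constant one. If $\hau^{\ph h}(G)>0$, then
\[
\sum_{n=1}^{\infty}\frac{r_{n}}{\ph(r_{n})}=\infty
\qquad\Longrightarrow\qquad \as\quad \hau^{h}(\Ecal\cap G)=\infty.
\]
\end{thm}

To compare this with~\cite{BD}, recall the notation $h\prec_{\ph}g$ used there for three gauge functions. It means that $g/h$ tends to zero at the origin, monotonically near that point, and that
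\begin{equation}\label{eq:prec}
\sum_{j=1}^{\infty}\frac{g(2^{-j})}{h(2^{-j})}\left(\frac{1}{\ph(2^{-j})}-\frac{1}{\ph(2^{-j+1})}\right)<\infty.
\end{equation}

\begin{cor}\label{cor:BD}
Assume~(\ref{eq:weak}), and let $g$, $h$, $\ph$ be gauge functions with $\hau^{g}(G)>0$.
\begin{enumerate}
\item[(a)] If $\sum_{n}r_{n}/g(r_{n})=\infty$, then a.s.\ $\Ecal\cap G\neq\emptyset$.
\item[(b)] If $h\prec_{\ph}g$ and $\sum_{n}r_{n}/\ph(r_{n})=\infty$, then a.s.\ $\hau^{h}(\Ecal\cap G)=\infty$.
\item[(c)] If $g/h$ tends monotonically to zero at the origin and $\sum_{n}h(r_{n})r_{n}/g(r_{n})$ diverges, then a.s.\ $\hau^{h}(\Ecal\cap G)=\infty$.
\end{enumerate}
\end{cor}

Parts~(a) and~(b) give Theorems~6 and~7 of~\cite{BD}, the second of which asserts only that the measure is positive. Part~(c) is the converse to Theorem~\ref{thm:upper} that is formulated, but left open, in~\cite[Section~3.2]{BD}.

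%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to a random model of the rationals}\label{sec:cantor}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We view $K$ as a subset of $\T$. Recall that $0<\hau^{\kappa}(K)<\infty$, and that the normalized restriction of $\hau^{\kappa}$ to $K$, the {\em Cantor measure}, gives mass $2^{-m}=3^{-\kappa m}$ to each of the $2^{m}$ triadic arcs of length $3^{-m}$ whose interior meets $K$. As the closures of these arcs cover $K$, the $r$-neighborhood of $K$ has Lebesgue measure ${\rm O}(r^{1-\kappa})$.

The model of~\cite[Section~2.4]{BD} is the following. Let $\Pcal$ be the set of coprime pairs $(p,q)$ with $0\leq p<q$, and let $\Pcal^{j}$ consist of those with $3^{j}\leq q<3^{j+1}$. The cardinality of $\Pcal^{j}$ is of order $9^{j}$, see~\cite[Theorem~330]{HW}. Fix any set $\Pcal_{K}\subseteq\Pcal$ such that
\begin{equation}\label{eq:density}
\limsup_{j\to\infty}\frac{1}{j}\log_{3}\#(\Pcal_{K}\cap\Pcal^{j})=\kappa.
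\end{equation}
The rationals $p/q$ are replaced by independent random points $Y_{p,q}$, whose law is the Cantor measure if $(p,q)\in\Pcal_{K}$, and $\leb$ otherwise. Put
\begin{gather*}
\Fcal(\mu)=\{\xi\in\T \:|\: d(\xi,Y_{p,q})<q^{-\mu}\text{ for infinitely many }(p,q)\in\Pcal\},\\
\mu^{\bullet}(\xi)=\sup\{\mu\geq 0 \:|\: \xi\in\Fcal(\mu)\},\qquad
\Mcal^{\bullet}(\mu)=\{\xi\in\T \:|\: \mu^{\bullet}(\xi)\geq\mu\}.
\end{gather*}

\begin{thm}[{\cite[Theorem~3]{BD}}]\label{thm:cantor}
Almost surely, $\mu^{\bullet}(\xi)\geq 2$ for all $\xi\in K$, and
\[
\forall\mu\geq 2\qquad \Hdim(\Mcal^{\bullet}(\mu)\cap K)=\max\left\{\frac{2}{\mu}+\kappa-1,\frac{\kappa}{\mu}\right\}.
\]
\end{thm}

\begin{proof}
Let $0<\mu<2$ and cut the circle into $N=\lceil 3^{\mu(j+1)}\rceil$ equal arcs. For some $c>0$ and all large $j$, the set $\Pcal^{j}\setminus\Pcal_{K}$ has at least $c\,9^{j}$ elements. The probability that one of the arcs contains none of the corresponding points is thus at most $N\exp(-c\,9^{j}/N)$, which is summable in $j$. Hence $\Fcal(\mu)=\T$ almost surely. Letting $\mu$ increase to two along a sequence, we get the first assertion.

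For $\mu,s>0$, consider now the series
\[
\Sigma(\mu,s)=\sum_{(p,q)\in\Pcal_{K}}q^{-\mu s}+\sum_{(p,q)\in\Pcal\setminus\Pcal_{K}}q^{-\mu(s+1-\kappa)}.
\]
Grouping the terms according to the sets $\Pcal^{j}$, we see that it converges if $s>D(\mu)$ and diverges if $s<D(\mu)$, where $D(\mu)$ is defined by~(\ref{eq:D}) for every $\mu>0$.

If $s>D(\mu)$, the sum of $q^{-\mu s}$ over the pairs with $d(Y_{p,q},K)<q^{-\mu}$ has expectation ${\rm O}(\Sigma(\mu,s))$, so it is almost surely finite. The corresponding arcs of radius $q^{-\mu}$ cover $\Fcal(\mu)\cap K$, even after finitely many are removed. Thus $\hau^{s}(\Fcal(\mu)\cap K)=0$ almost surely.

If $\mu\geq 2$ and $0<s<D(\mu)$, then $s<\kappa$, and we apply Proposition~\ref{prp:cells} with $G=K$, $h(r)=r^{s}$ and $\ph(r)=r^{\kappa-s}$. Enumerate $\Pcal$ as $(p_{n},q_{n})_{n\geq 1}$, let $N_{n}$ be the power of three in $[q_{n}^{\mu},3q_{n}^{\mu})$, and let $I_{n,k_{n}}$ be the cell containing $Y_{p_{n},q_{n}}$. We may take $\pi_{n}=N_{n}^{-\kappa}$ for the pairs in $\Pcal_{K}$, and $\pi_{n}=N_{n}^{-1}$ for the others. The series $\sum_{n}\pi_{n}N_{n}^{\kappa-s}$ is then comparable to $\Sigma(\mu,s)$, so it diverges. Since $\limsup_{n}I_{n,k_{n}}\subseteq\Fcal(\mu)$, we obtain $\hau^{s}(\Fcal(\mu)\cap K)=\infty$ almost surely.

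With probability one, these conclusions hold for all rational $\mu$ and $s$ at once. The formula follows for every real $\mu\geq 2$, because $D$ is continuous and
\[
\Fcal(\mu'')\subseteq\Mcal^{\bullet}(\mu)\subseteq\Fcal(\mu')\qquad\text{for}\quad 0<\mu'<\mu<\mu''.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:rem}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A zero-infinity law}

Suppose that $\hau^{\gamma}(G)>0$ and $P^{\gamma}(G)<\infty$, as is the case when $G$ is Ahlfors regular with dimension $\gamma$. Let $h$ be a doubling gauge function such that $r^{\gamma}/h(r)$ tends monotonically to zero at the origin. Under~(\ref{eq:weak}), Theorem~\ref{thm:upper} and Corollary~\ref{cor:BD}(c) show that $\hau^{h}(\Ecal\cap G)$ is almost surely zero or almost surely infinite, according as $\sum_{n}h(r_{n})r_{n}^{1-\gamma}$ converges or diverges.

\subsection{Scope of the method}

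Independence enters Section~\ref{sec:proofs} only through the second Borel--Cantelli lemma, which is valid for pairwise independent events. Theorem~\ref{thm:lower} therefore remains true if~(\ref{eq:weak}) is replaced by the pairwise independence of the points $X_{n}$. On the other hand, the use of endpoints is specific to dimension one. We do not recover the results of~\cite{JJKLSX} on metric spaces, nor those of~\cite{HSSZ} on lacunary and polynomial sequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the general results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $\delta\in(0,1/2)$ with $P^{g}_{\delta}(G)<\infty$. For $r<\delta$, a maximal subset of $G$ with mutual distances greater than $r$ has at most $P^{g}_{\delta}(G)/g(r)$ points, and the arcs of radius $2r$ around them cover the $r$-neighborhood of $G$. This neighborhood thus has Lebesgue measure ${\rm O}(r/g(r))$, a bound that is trivial for $\delta\leq r\leq 1$. Consequently,
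\[
\sum_{n=1}^{\infty}h(2r_{n})\ind_{\{d(X_{n},G)<r_{n}\}}
\]
has finite expectation, and is almost surely finite. Each tail of this series corresponds to a covering of $\Ecal\cap G$, and the convergence hypothesis forces $r_{n}\to 0$. Hence $\hau^{h}(\Ecal\cap G)=0$ almost surely.\qed

\subsection{A transference lemma}\label{subsec:transfer}

Here and in Section~\ref{subsec:proofprp}, $G$, $\ph$ and $h$ are as in Proposition~\ref{prp:cells}, and $\chi$ is a probability measure on $G$ given by Frostman's lemma for the gauge function $\ph h$. Applying the Frostman bound to the smaller of two arcs $I$ and $U$, and using that $\ph$ and $h$ are nondecreasing, we get
\begin{equation}\label{eq:frostman}
\chi(I\cap U)\leq c\,\ph(|I|)\,h(|U|).
\end{equation}
We first rewrite Lebesgue's theorem in terms of $\chi$.

\begin{lem}\label{lem:diff}
Let $\nu$ be a finite Borel measure and let $A$ be a Borel set with $\nu(A)=0$. For $\chi$-almost every $x\in A$, any sequence of arcs $J_{n}\ni x$ with $0<\chi(J_{n})\to 0$ satisfies $|J_{n}|\to 0$ and $\nu(J_{n})/\chi(J_{n})\to 0$.
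\end{lem}

\begin{proof}
The continuous map $F(x)=\chi([0,x])\bmod 1$ sends $\chi$ to $\leb$, and each arc $J$ onto an arc of length $\chi(J)$. Its fibers are single points, except for countably many $\chi$-null arcs, which we remove from $A$. Every nondegenerate arc with an endpoint in $A$ now has positive $\chi$-measure, whence $|J_{n}|\to 0$. Moreover, $F(A)$ is a Borel set with preimage $A$, so it is null for the image $\nu'$ of $\nu$ under $F$. As $\nu(J)/\chi(J)\leq\nu'(F(J))/\leb(F(J))$, it remains to apply Lebesgue's theorem to $\nu'$ and $F(A)$.
\end{proof}

The next lemma is the heart of the proof. It involves no randomness.

\begin{lem}\label{lem:transfer}
Let $I_{n}\subseteq J_{n}$ be arcs, with $I_{n}$ open, such that $\chi(J_{n})\to 0$ and
\begin{equation}\label{eq:enlarge}
0<\ph(|I_{n}|)\,\chi(J_{n})\leq\chi(I_{n}).
\end{equation}
If $\chi(\limsup_{n}J_{n})=1$, then $\hau^{h}(G\cap\limsup_{n}I_{n})=\infty$.
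\end{lem}

\begin{proof}
Suppose that $L=G\cap\limsup_{n}I_{n}$ satisfies $\hau^{h}(L)<M<\infty$, and choose $\delta\in(0,1/4)$ with $c\,\ph(\delta)M<1$. Since $h$ is right-continuous, $L$ can be covered by open arcs $U_{i}$ with $|U_{i}|<\delta$ and $\sum_{i}h(|U_{i}|)<M$. Then $\sum_{i}\chi(U_{i})\leq c\,\ph(\delta)M<1$, so the compact set $G\setminus\bigcup_{i}U_{i}$ has positive measure. Let $S$ be the support of the restriction of $\chi$ to this set. It is a nonempty compact subset of $G$, disjoint from every $U_{i}$ and therefore from $L$.

Let $\nu$ be the finite measure obtained by placing, for every $i$, a mass $h(|U_{i}|)$ at each endpoint of $U_{i}$. It vanishes outside a countable set, and that set is $\chi$-null. By Lemma~\ref{lem:diff}, $\chi$-almost every $x\in S$ thus belongs to $J_{n}$ for an infinite sequence of indices $n$ along which $|J_{n}|\to 0$ and $\nu(J_{n})/\chi(J_{n})\to 0$. Such points $x$ are dense in $S$, by the definition of the support.

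Fix such a point $x$, and let $n$ be a large index in its sequence. If $U_{i}$ meets $I_{n}$, then the arc $J_{n}$ contains both a point of $U_{i}$ and the point $x\notin U_{i}$, so it contains an endpoint of $U_{i}$. Hence, by~(\ref{eq:frostman}) and~(\ref{eq:enlarge}),
\[
\chi(I_{n}\setminus S)\leq\sum_{i}\chi(I_{n}\cap U_{i})
\leq c\,\ph(|I_{n}|)\,\nu(J_{n})
\leq c\,\frac{\nu(J_{n})}{\chi(J_{n})}\,\chi(I_{n})<\chi(I_{n}).
\]
So $I_{n}$ contains a point of $S$, and this point is within $|J_{n}|$ of $x$.

It follows that, for every $m$, the relatively open set $S\cap\bigcup_{n\geq m}I_{n}$ is dense in $S$. By Baire's theorem, $S$ meets $\limsup_{n}I_{n}$, which contradicts $S\cap L=\emptyset$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:cells}}\label{subsec:proofprp}

Choose positive numbers $\eps_{n}$ tending to zero so slowly that $\sum_{n}\eps_{n}\pi_{n}/\ph(1/N_{n})$ still diverges, and put $\lambda_{n}=\max\{1,\eps_{n}/\ph(1/N_{n})\}$. Then,
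\begin{equation}\label{eq:lambda}
\sum_{n=1}^{\infty}\pi_{n}\lambda_{n}=\infty\qquad\text{and}\qquad\lambda_{n}\ph(1/N_{n})\to 0.
\end{equation}
By the Frostman bound, $\lambda_{n}\max_{k}\chi(I_{n,k})$ also tends to zero. Discarding finitely many $n$, we may assume that this quantity and $\lambda_{n}\ph(1/N_{n})$ are both less than one. As $\chi$ has no atoms, each cell $I_{n,k}$ of positive measure can be enlarged to an arc $J_{n,k}$ with
\[
\chi(J_{n,k})=\lambda_{n}\chi(I_{n,k}).
\]
For the other cells, set $J_{n,k}=\emptyset$. It is enough to show that
\begin{equation}\label{eq:full}
\as\qquad\chi\Bigl(\limsup_{n\to\infty}J_{n,k_{n}}\Bigr)=1.
\end{equation}
Indeed, Lemma~\ref{lem:transfer} then applies to the nonempty arcs $J_{n,k_{n}}$ and the interiors of the corresponding cells.

Let $f_{n}(x)=\prob(x\in J_{n,k_{n}})$. Fix an integer $M$, and let $A$ be the Borel set where $\sum_{n}f_{n}\leq M$. Let $u_{n}$ be the step function equal to $\chi(A\cap J_{n,k})/\chi(J_{n,k})$ on each cell $I_{n,k}$ of positive measure, and to zero elsewhere. The interior of such a cell meets $G$, so that
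\[
\int_{A}f_{n}\,\dd\chi\geq\pi_{n}\sum_{k}\chi(A\cap J_{n,k})=\pi_{n}\lambda_{n}\int_{\T}u_{n}\,\dd\chi.
\]
Lemma~\ref{lem:diff}, applied to the restriction of $\chi$ to $\T\setminus A$, shows that $u_{n}\to 1$ at $\chi$-almost every point of $A$. By Fatou's lemma, $\liminf_{n}\int u_{n}\,\dd\chi\geq\chi(A)$. But the left-hand sides above add up to at most $M$, so~(\ref{eq:lambda}) forces $\chi(A)=0$.

As $M$ is arbitrary, $\sum_{n}f_{n}(x)=\infty$ for $\chi$-almost every $x$. By the second Borel--Cantelli lemma, each such $x$ almost surely lies in infinitely many arcs $J_{n,k_{n}}$. Fubini's theorem now gives~(\ref{eq:full}).\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $N_{n}=\lceil 1/r_{n}\rceil$ and let $I_{n,k_{n}}$ be the cell containing $X_{n}$. Since $\limsup_{n}I_{n,k_{n}}\subseteq\Ecal$, it suffices to prove that a.s.\ $\hau^{h}(G\cap\limsup_{n}I_{n,k_{n}})=\infty$. By~(\ref{eq:weak}), the law of $(k_{n})_{n\geq 1}$ is at most $\Theta$ times the product of the uniform laws on every cylinder, and hence on every Borel set, by the monotone class theorem. A property that is almost sure for the product law is thus almost sure for the actual law. We may therefore suppose that the $k_{n}$ are independent and uniform.

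If $N_{n}\to\infty$, we apply Proposition~\ref{prp:cells} with $\pi_{n}=1/N_{n}$. Its series diverges because $r_{n}/2\leq 1/N_{n}\leq r_{n}$. Otherwise, the same grid occurs for infinitely many $n$. Almost surely, each of its cells is then chosen infinitely often, and $\limsup_{n}I_{n,k_{n}}=\T$. Finally, $\hau^{h}(G)=\infty$, since $\hau^{\ph h}_{\delta}(G)\leq\ph(\delta)\hau^{h}(G)$ for all $\delta>0$.\qed

\subsection{Proof of Corollary~\ref{cor:BD}}

Part~(a) is Theorem~\ref{thm:lower} with $\ph=g$ and $h\equiv 1$.

For~(b), we only have to check that $\hau^{\ph h}(G)>0$. The numbers $a_{j}=g(2^{-j})/h(2^{-j})$ are nonincreasing from some index $j_{0}$ on, and the numbers $b_{j}=1/\ph(2^{-j})$ are nondecreasing. Thus, for $j\geq j_{0}$,
\[
a_{j}b_{j}\leq a_{j_{0}}b_{j_{0}}+\sum_{i>j_{0}}a_{i}(b_{i}-b_{i-1})=:C,
\]
and $C$ is finite by~(\ref{eq:prec}). A small set $U$ with $2^{-j}\leq|U|<2^{-j+1}$ is covered by two closed arcs of length $2^{-j}$, and $g(2^{-j})\leq C\ph(|U|)h(|U|)$. Hence $0<\hau^{g}(G)\leq 2C\,\hau^{\ph h}(G)$.

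For~(c), choose $\delta\in(0,1)$ such that $g/h$ is nondecreasing on $(0,\delta]$. Define a gauge function by $\ph(0)=0$ and $\ph(r)=(g/h)(\min\{r,\delta\})$ for $r>0$. Then $\ph h=g$ near zero, so $\hau^{\ph h}(G)>0$. Moreover, $\ph h/g$ is bounded on $(0,1]$, so $\sum_{n}r_{n}/\ph(r_{n})$ diverges, and Theorem~\ref{thm:lower} applies.\qed

\end{document}
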